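\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{problem}{Riemann-Hilbert Problem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Scut}{S_{\mathrm{cut}}}
\newcommand{\Slip}{S_{\mathrm{lip}}}
\newcommand{\Stail}{S_{\mathrm{tail}}}

\title{\bf A Short Proof of the Topological Expansion for a Special Solution
to the (3,4) String Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

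\begin{abstract}
The quartic $2$-matrix model selects a special solution of the $(3,4)$ string
equation. Hayford showed that, in an explicit region $D$ of parameters, the
logarithm of its $\tau$-function has an expansion in even powers of a small
parameter, and he identified the first two terms. We give a shorter,
self-contained proof, valid on all of $D$. Our steepest descent contours are
straight rays with fixed directions, and the inequalities on them follow from
adding up angles. An orthogonality relation for the global parametrix then
yields both the parity of the expansion and its genus one term. Neither the
string equation nor its Hamiltonians enter the argument.
\end{abstract}

\tableofcontents

\section{Introduction.}
The subject of this note is the \textit{$(3,4)$ string equation}
\begin{equation}\label{string}
\begin{cases}
0=\frac12V''-\frac32UV+\frac52t_5V+t_2,\\
0=\frac1{12}U^{(4)}-\frac34UU''-\frac38(U')^2+\frac32V^2+\frac12U^3
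  -\frac5{12}t_5(3U^2-U'')+t_1,
\end{cases}
\end{equation}
where $U,V$ depend on $\mathbf t=(t_5,t_2,t_1)$ and primes denote derivatives
in $t_1$. It arose in physics as a description of the critical Ising model on
random surfaces \cite{CGM}. Duits, Hayford and Lee \cite{DHL} have proved that
it governs the multicritical limit of the quartic $2$-matrix model.

Hayford \cite{Hay24} realized \eqref{string} as an isomonodromic deformation of
a rank $3$ linear system, so that its solutions are labeled by Stokes
multipliers. The solution coming from the matrix model has
\[
s_2=s_6=s_{-3}=-1,\qquad s_5=s_{-2}=s_{-6}=1,
\]
and its other eight multipliers vanish. It is encoded by the following
Riemann-Hilbert problem (RHP).

\begin{problem}\label{rhp}
Let $\omega=e^{2\pi i/3}$, $\Delta=\diag(\frac13,0,-\frac13)$, and
\begin{gather*}
\vartheta(z)=\tfrac37z^7+t_5z^5+t_2z^2+t_1z,\qquad
\Theta(\zeta)=\diag\big(\vartheta(\zeta^{1/3}),\vartheta(\omega\zeta^{1/3}),
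\vartheta(\omega^2\zeta^{1/3})\big),\\
f(\zeta)=\frac{i}{\sqrt3}\,\zeta^{\Delta}
\begin{psmallmatrix}1&\omega&\omega^2\\1&1&1\\1&\omega^2&\omega\end{psmallmatrix},
\qquad
\mathcal S=\begin{psmallmatrix}0&1&0\\0&0&1\\1&0&0\end{psmallmatrix}.
\end{gather*}
Find a $3\times3$ matrix $\Psi(\zeta)$, analytic off seven rays and bounded near
$0$, with the jumps
\[
\begin{array}{c|ccccccc}
\frac{14}{\pi}\arg\zeta&-3&3&9&11&14&-11&-5\\ \hline
\Psi_-^{-1}\Psi_+&\II+E_{32}&\II-E_{23}&\II+E_{32}&\II-E_{31}&\mathcal S&
\II+E_{21}&\II-E_{12}
\end{array}
\]
and such that, as $\zeta\to\infty$,
\[
\mathfrak G(\zeta):=\Psi(\zeta)e^{-\Theta(\zeta)}\sim
f(\zeta)\Big[\II+\sum_{n\ge1}\Psi_n\zeta^{-n/3}\Big].
\]
\end{problem}

The jump on the negative axis forces $\mathfrak Gf^{-1}$ to expand in integer
powers of $\zeta$. Hence $\mathfrak Gf^{-1}=\mathfrak h+\OO(\zeta^{-1})$, where
$\mathfrak h$ is upper triangular with unit diagonal. By Liouville's theorem,
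$\Psi$ is unique up to a constant left factor of this kind. In \cite{Hay25} the
factor is fixed by conditions on $\Psi_1,\Psi_2$, or by taking
$\mathfrak h=\II$. We leave it free, since the $\tau$-function does not depend
on it.

\subsection{Isomonodromic $\tau$-function.}
\begin{defn}[\cite{JMU,Hay24,Hay25}]
Where Problem \ref{rhp} is solvable, $\tau$ is defined up to a constant factor
by the closed differential
\begin{equation}\label{tau}
\dd\log\tau=
-\Res_{\zeta=\infty}\tr\Big(\mathfrak G^{-1}
\frac{\partial\mathfrak G}{\partial\zeta}\,\dd\Theta\Big)
+\Res_{\zeta=\infty}\tr\Big(\frac{\Delta}{\zeta}\,
\dd\mathfrak G\,\mathfrak G^{-1}\Big).
\end{equation}
Here $\dd$ is the differential in the parameters, and the residue is minus the
coefficient of $\zeta^{-1}$.
\end{defn}

The second residue is zero, because
$\dd\mathfrak G\,\mathfrak G^{-1}=\dd\mathfrak h\,\mathfrak h^{-1}+\OO(\zeta^{-1})$
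and $\dd\mathfrak h\,\mathfrak h^{-1}$ is strictly upper triangular. The first
is unchanged when $\mathfrak G$ is multiplied on the left by a matrix
independent of $\zeta$.

\subsection{Statement of results.}
We let $\hbar\to0^+$ in the scaling
\begin{equation}\label{scaling}
\mathbf t=(\hbar^{-2/7}\eta,\ \hbar^{-5/7}\mu,\ \hbar^{-6/7}\nu).
\end{equation}
The results are expressed through a root $\varsigma$ of
\begin{equation}\label{quintic}
\mathcal P:=\nu+\frac12\varsigma^3-\frac54\eta\varsigma^2
+\frac{6\mu^2}{(5\eta-3\varsigma)^2}=0 .
\end{equation}

\begin{defn}
$D\subset\mathbb R^3$ is the region reached from the ray
$\{(\eta,0,0):\eta>0\}$ by continuing $\varsigma=\frac52\eta$ as a simple root
of \eqref{quintic}. That is, among the real solutions of \eqref{quintic} with
$3\varsigma\ne5\eta$ and $\partial_\varsigma\mathcal P\neq0$, we take the
connected component of this initial root and project it to $(\eta,\mu,\nu)$.
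\end{defn}

Lemma \ref{lem:D} shows that $\varsigma$ is single-valued on $D$. Set
\begin{align*}
\varpi_0&=-\frac{\varsigma^5}{1344}(54\varsigma^2-245\eta\varsigma+280\eta^2)
-\frac{\mu^2\varsigma^2(50\eta^2-80\eta\varsigma+27\varsigma^2)}
      {8(5\eta-3\varsigma)^2}
+\frac{\mu^4(25\eta-24\varsigma)}{(5\eta-3\varsigma)^4},\\
\chi&=\varsigma(5\eta-3\varsigma)^2-\frac{72\mu^2}{(5\eta-3\varsigma)^2}.
\end{align*}
The two statements below are Theorems 1.1 and 1.2 of \cite{Hay25}, with the
uniformity made explicit.

\begin{theorem}\label{thm1}
On any compact subset of $D$, Problem \ref{rhp} is solvable at the point
\eqref{scaling} for all sufficiently small $\hbar$, and, uniformly on that
subset,
\[
\tau(\hbar^{-2/7}\eta,\hbar^{-5/7}\mu,\hbar^{-6/7}\nu)
=\frac{C(\hbar)}{\chi^{1/24}}\,e^{\hbar^{-2}\varpi_0}\,[1+\OO(\hbar^2)],
\]
where $C(\hbar)$ does not depend on $\eta,\mu,\nu$.
\end{theorem}

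\begin{theorem}\label{thm2}
There are positive real analytic functions $\tau_n$ on $D$, computable by
recursion, such that, uniformly on compact subsets of $D$,
\[
\hbar^2\,\dd\log\tau(\hbar^{-2/7}\eta,\hbar^{-5/7}\mu,\hbar^{-6/7}\nu)
\sim\sum_{n\ge0}\hbar^{2n}\,\dd\log\tau_n .
\]
\end{theorem}

Like \cite{Hay25}, we use the Deift-Zhou method \cite{DZ}. The spectral curve,
the global parametrix and the matrix $\Pi$ of Section \ref{sec:prelim} are
those of that paper, and we verify everything we need about them. The
simplification is in the two laborious parts of the argument.

\textit{The contours.} In \cite{Hay25}, lenses are closed and later reopened,
$D$ is described through the roots of an auxiliary cubic, two algebraic curves
are shown not to meet, and suitable contours are inferred from the maximum
principle. We observe that the derivative of the phase is a combination of
three elementary functions, and that $D$ is exactly the region where the
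coefficients are positive. On fixed straight rays, the three terms contribute
with the same sign (Lemma \ref{lem:sign}). A single deformation of the original
contour is then enough.

\textit{The coefficients.} In \cite{Hay25}, they are identified by inserting a
formal solution of \eqref{string} into the three Hamiltonians of \cite{Hay24},
and odd powers of $\hbar$ are excluded by an induction on \eqref{string}. We
use instead the relation $M^TJM=-\II$ for the global parametrix $M$. With
Liouville's theorem it removes all odd powers at once, and it reduces the
factor $\chi^{-1/24}$ to a scalar residue.

Some of these ingredients have antecedents. Defining the $g$-function as a
polynomial part is standard for dispersionless hierarchies \cite{Kri}, and $M$
is a genus zero instance of the Szeg\H{o} kernel solutions of \cite{Kor}.
Parity is derived from a transposition symmetry, for formal WKB solutions, by
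Berg\`ere, Borot and Eynard \cite{BBE}. For the $1$-matrix model it was
obtained from the structure of the Airy expansion in \cite{EM}. The genus one
term has the form found in \cite{EKK}. We do not invoke the results of these
papers. Apart from the closedness of \eqref{tau}, which underlies the definition
of $\tau$, we quote only the Airy model problem and the small-norm theorem. Both
are stated in Section \ref{sec:descent}.

\subsection{Notations.}
\begin{itemize}
\item Rays are oriented outwards, with the $+$ side on the left. Fractional
powers are principal unless stated otherwise.
\item $E_{ij}$ are the matrix units, $\sigma_3=\diag(1,-1)$, and
$J=E_{13}+E_{22}+E_{31}$.
\item From now on, a prime denotes the derivative in $\lambda$, or in $u$ for
functions of $u$.
\item All estimates are uniform for $(\eta,\mu,\nu)$ in compact subsets of $D$.
\end{itemize}

\section{Preliminary Transformations.}\label{sec:prelim}
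Put $\zeta=\hbar^{-3/7}\lambda$. Under \eqref{scaling} we have
$f(\zeta)=\hbar^{-3\Delta/7}f(\lambda)$ and
$\Theta(\zeta;\mathbf t)=\hbar^{-1}\Theta(\lambda;\eta,\mu,\nu)$. In what
follows, $\vartheta$ and $\Theta$ are evaluated at the parameters
$(\eta,\mu,\nu)$. Define
\[
\Pi=\begin{psmallmatrix}1&0&0\\0&0&1\\0&1&0\end{psmallmatrix}\ \ (\im\lambda>0),
\qquad
\Pi=\diag(1,-1,1)\ \ (\im\lambda<0),\qquad
\hat\Theta=\Pi^{-1}\Theta\Pi,
\]
and
\[
\Scut=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Slip=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
\Stail=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Each jump of $\hbar^{3\Delta/7}\Psi\Pi$ acts on only two coordinates:
\begin{equation}\label{table}
\begin{array}{c|cccc|cccc}
\frac{14}{\pi}\arg\lambda&-3&0&3&9&11&14&-11&-5\\ \hline
\text{block}&\Slip&\Scut&\Slip&\Stail&\Slip&\Scut&\Slip&\Stail\\
\text{coordinates}&\multicolumn{4}{c|}{(2,3)}&\multicolumn{4}{c}{(1,2)}
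\end{array}
\end{equation}
Since $\Slip\Scut\Slip\Stail=\II$, the two groups of rays can be pulled apart.

Fix real numbers $\lambda_-<\lambda_+$. To the point $\lambda_\pm$ we attach a
local variable and an ordering of the indices,
\[
s=\pm(\lambda-\lambda_\pm),\qquad
(j,k,l)=(2,3,1)\ \text{at }\lambda_+,\qquad
(j,k,l)=(1,2,3)\ \text{at }\lambda_- .
\]
This lets us treat both points together. For a $2\times2$ matrix $B$, we write
$\{B\}$ for the $3\times3$ matrix acting as $B$ on the coordinates $(j,k)$ and
as $1$ on the coordinate $l$. The \textit{star} $\Sigma_\pm$ consists of four
rays from $\lambda_\pm$:
\[
\text{the \textit{cut} }\arg s=0,\qquad
\text{the two \textit{lips} }|\arg s|=\tfrac{3\pi}{14},\qquad
\text{the \textit{tail} }\arg s=\tfrac{5\pi}{7}.
\]
The stars are disjoint, being separated by a line of direction $e^{3\pi i/4}$.

\begin{problem}\label{rhpX}
Find $X(\lambda)$, analytic off $\Sigma_+\cup\Sigma_-$ and bounded near
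$\lambda_\pm$, with jumps $\{\Scut\}$, $\{\Slip\}$, $\{\Stail\}$ on the cuts,
lips and tails, and such that
\begin{equation}\label{Xinf}
Xe^{-\hat\Theta/\hbar}\sim
f(\lambda)\Big[\II+\sum_{n\ge1}X_n\lambda^{-n/3}\Big]\Pi,\qquad\lambda\to\infty .
\end{equation}
\end{problem}

\begin{lemma}\label{lem:deform}
If $X$ solves Problem \ref{rhpX}, then Problem \ref{rhp} has a solution for
which $\hbar^{3\Delta/7}\mathfrak G\Pi$ has the expansion \eqref{Xinf}.
\end{lemma}

\begin{proof}
The jumps are constant and their product around each vertex is $\II$. So the
restriction of $X$ to each component of the complement of the stars extends to
an entire function. Move both vertices to $0$, turn the tails back by $\pi/14$,
and fill the eight resulting sectors with the corresponding entire functions.
(The component between the stars fills two sectors.) The new function has the
jumps \eqref{table}.

For large $\lambda$ it differs from $X$ only between a ray and its replacement,
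by a right factor $\{\Slip\}^{\pm1}$ or $\{\Stail\}^{\pm1}$. Now
\[
\re(\hat\Theta_{kk}-\hat\Theta_{jj})
=-\tfrac{3\sqrt3}{7}\,|s|^{7/3}\sin\big(\tfrac73|\arg s|\big)+\OO(|s|^{5/3}).
\]
The leading term is negative at $|\arg s|=\frac{3\pi}{14}$ and positive for
$\frac{9\pi}{14}\le\arg s\le\frac{5\pi}7$. After conjugation by
$e^{\hat\Theta/\hbar}$, the factors therefore tend to $\II$ faster than any
power of $\lambda$, and \eqref{Xinf} is preserved.
\end{proof}

\section{Solvability and asymptotics for large values of the parameters.}

\subsection{The spectral curve and the $g$-function.}
Put $m=\varsigma-\frac53\eta$ and $c=\mu/m$. Then \eqref{quintic} and the
definition of $\chi$ become
\begin{equation}\label{munu}
\mu=cm,\qquad
\nu=-\tfrac12\varsigma^3+\tfrac54\eta\varsigma^2-\tfrac23c^2,\qquad
\chi=9\varsigma m^2-8c^2=6m\,\partial_\varsigma\mathcal P .
\end{equation}

\begin{lemma}\label{lem:D}
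The root $\varsigma$ is single-valued and positive on $D$. The functions
\[
a=\sqrt{\varsigma/2},\qquad A_\pm=\frac m2\pm\frac{c}{3a}
\]
map $D$ real analytically and diffeomorphically onto the octant
$(0,\infty)^3$, and $\chi=72a^2A_+A_-$.
\end{lemma}

\begin{proof}
The real solutions of \eqref{quintic} are parametrized by
$(\eta,\mu,\varsigma)$ with $m\ne0$, and the root is simple when $\chi\neq0$.
The initial root lies in $\{m>0,\ \chi>0\}$. On this set $\varsigma>0$, and the
identities $m=A_++A_-$ and $\chi=72a^2A_+A_-$ identify it with the octant. It is
thus connected, and is the component that defines $D$. For fixed $(\eta,\mu)$,
the conditions $m>0$ and $9\varsigma m^4>8\mu^2$ describe a half-line of values
of $\varsigma$. Along it, $\partial\nu/\partial\varsigma=-\chi/(6m)<0$. Hence
the projection to $D$ is injective with nonvanishing Jacobian.
\end{proof}

Define the polynomials
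\[
x(u)=u^3-\tfrac32\varsigma u+c,\qquad
y(u)=u^4-(\varsigma+m)u^2+\tfrac43cu+\varsigma m-\tfrac12\varsigma^2 .
\]
Near $u=\infty$, let $z=x(u)^{1/3}$ be the branch with $z\sim u$. We define
$g(u)$ to be the polynomial part of $\vartheta(z)$, as a Laurent series in $u$,
and we define $F_n$ by
\begin{equation}\label{Fn}
g(u)=\vartheta(z)-\sum_{n\ge1}\frac{F_n}{n}\,z^{-n}.
\end{equation}
With $\mu,\nu$ given by \eqref{munu}, all of this makes sense for arbitrary
$(\varsigma,c,\eta)$. The $F_n$ are polynomials in these three variables. They
vanish when $\varsigma=c=0$, since then $z=u$.

\begin{prop}\label{prop:g}
We have $g'=yx'$.
\end{prop}

\begin{proof}
Up to $\OO(u^{-3})$, the binomial theorem gives
\begin{equation}\label{binom}
\begin{aligned}
z&=u-\tfrac12\varsigma u^{-1}+\tfrac13cu^{-2},\qquad\qquad
z^2=u^2-\varsigma+\tfrac23cu^{-1}-\tfrac14\varsigma^2u^{-2},\\
z^4&=u^4-2\varsigma u^2+\tfrac43cu+\tfrac12\varsigma^2-\tfrac23\varsigma cu^{-1}
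+\big(\tfrac29c^2+\tfrac16\varsigma^3\big)u^{-2}.
\end{aligned}
\end{equation}
Therefore $d\vartheta/dx=z^4+\frac53\eta z^2+\frac23\mu z^{-1}+\frac13\nu z^{-2}$
equals
\[
y+\tfrac23(\mu-cm)u^{-1}
+\tfrac13\big(\nu+\tfrac12\varsigma^3-\tfrac54\eta\varsigma^2+\tfrac23c^2\big)u^{-2}
+\OO(u^{-3}).
\]
By \eqref{munu} this is $y+\OO(u^{-3})$. Multiply by $x'$ and take polynomial
parts.
\end{proof}

We place the vertices of the stars at the critical values
$\lambda_\pm=c\pm2a^3$ of $x$. The map $\lambda=c+2a^3\cos3\varphi$ takes the
strip $0<\re\varphi<\pi/3$ conformally onto the complement of the two cuts, and
the roots of $x(u)=\lambda$ are
\[
u_n(\lambda)=2a\cos\big(\varphi-\tfrac{2\pi}3(n-1)\big),\qquad n=1,2,3 .
\]
From this formula, $\re u_1>a$ and $\re u_3<-a$, while $-a<u_2<a$ on
$(\lambda_-,\lambda_+)$. Across the cut at $\lambda_\pm$ the roots $u_j,u_k$ are
exchanged and $u_l$ is analytic. At infinity, $(u_1,u_2,u_3)$ behaves as
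$\lambda^{1/3}(1,\omega^2,\omega)$ in the upper half-plane, and as
$\lambda^{1/3}(1,\omega,\omega^2)$ in the lower one. Thus
$\hat\Theta_{nn}=\vartheta(z(u_n))$, and by \eqref{Fn},
\[
G(\lambda):=\diag\big(g(u_1),g(u_2),g(u_3)\big)=\hat\Theta+\OO(\lambda^{-1/3}).
\]
The phase on the star $\Sigma_\pm$ is
\[
\xi(\lambda)=\tfrac12\big(g(u_k)-g(u_j)\big).
\]
The next lemma contains all the inequalities we need.

\begin{lemma}\label{lem:sign}
Let $(\eta,\mu,\nu)\in D$.
\begin{enumerate}
\item[(a)] Near $s=0$ we have $\xi=\kappa_\pm(-s)^{3/2}(1+\OO(s))$, where the
last factor is analytic and $\kappa_\pm=8A_\pm\sqrt{a/27}>0$.
\item[(b)] For each $\epsilon>0$ there is $C>0$ such that, for
$|s|\ge\epsilon$,
\[
\re\xi\le-C|s|^{7/3}\ \text{ on the lips},\qquad
\re\xi\ge C|s|^{7/3}\ \text{ on the tail}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=\pm u_l$, so that $\re w>a$. The equation $x(u_l)=\lambda$ reads
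\begin{equation}\label{sw}
s=(w-2a)(w+a)^2 .
\end{equation}
From $u_j+u_k=-u_l$ and $u_j^2+u_k^2=6a^2-u_l^2$ we get
\begin{equation}\label{diff}
(u_j-u_k)^2=3(4a^2-w^2),\qquad
\frac{y(u_j)-y(u_k)}{u_j-u_k}=u_l^3-(4a^2-m)u_l+\tfrac43c=\pm q(w),
\end{equation}
where
\begin{equation}\label{q}
q(w)=w(w-2a)(w+2a)+A_\pm(w+2a)+A_\mp(w-2a).
\end{equation}
Since $u_j>u_k$ between the cuts, Proposition \ref{prop:g} gives
\begin{equation}\label{dxi}
2\,\frac{d\xi}{ds}=-\sqrt{3(4a^2-w^2)}\;q(w).
\end{equation}
At $s=0$ we have $\xi=0$, $w=2a$ and $q=4aA_\pm$, and (a) follows from
\eqref{sw} and \eqref{dxi}.

For (b), complex conjugation allows us to assume $\theta=\arg s\in(0,\pi)$. By
\eqref{sw}, $w$ is then never real, and its imaginary part is positive for small
$s$, hence always. Let $\theta_n=\arg(w+na)\in(0,\pi)$. These angles decrease
with $n$, and \eqref{sw} gives $\theta=\theta_{-2}+2\theta_1$. Since $\re w>a$,
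we have $\tan\theta_1\le\frac32\tan\theta_2$ and $\tan\theta_0\le2\tan\theta_1$.
By concavity of the arctangent,
\[
\theta_1\le\tfrac32\theta_2,\qquad\theta_0\le2\theta_1 .
\]
Now write \eqref{dxi} as
\[
2s\,\frac{d\xi}{ds}=i\sqrt3\;s\,(w-2a)^{1/2}(w+2a)^{1/2}\,q(w),
\]
and insert \eqref{q}. The right side is $i$ times a sum of three terms. As
$A_+,A_->0$, the smallest and the largest of their arguments are
\begin{align*}
\theta+\tfrac12\theta_{-2}+\tfrac32\theta_2
&\ \ge\ \theta+\tfrac12\theta_{-2}+\theta_1\ =\ \tfrac32\theta,\\
\theta+\tfrac32\theta_{-2}+\tfrac32\theta_2+\theta_0
&\ \le\ \theta+\tfrac32\theta_{-2}+\tfrac72\theta_1\ \le\ \tfrac{11}4\theta .
\end{align*}
On the lip, all three arguments thus lie in
$[\frac{9\pi}{28},\frac{33\pi}{56}]\subset(0,\pi)$. On the tail, they lie in
$[\frac{15\pi}{14},\frac{55\pi}{28}]\subset(\pi,2\pi)$. So
$\re(s\,d\xi/ds)=|s|\,\partial_{|s|}\re\xi$ is negative on the lip and positive
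on the tail. Its modulus is at least a constant times that of the first term,
$|s|\,|w|\,|w^2-4a^2|^{3/2}$, which grows like $|s|^{7/3}$. Integrating from
$s=0$ proves (b).
\end{proof}

\subsection{Steepest descent along straight rays.}\label{sec:descent}
Let $r(u)=\sqrt{x'(u)}=\sqrt{3(u^2-a^2)}$, cut along $[-a,a]$, with
$r\sim\sqrt3\,u$ at infinity. Put
\[
\mathbf p(u)=\big(u^2-\tfrac32a^2,\ u,\ 1\big)^T .
\]
The global parametrix $M(\lambda)$ is the matrix with columns
$i\,\mathbf p(u_n)/r(u_n)$, $n=1,2,3$, where the sign of the second column is
reversed in the lower half-plane.

\begin{lemma}\label{lem:M}
$M$ is analytic off the two cuts, has the jump $\{\Scut\}$ on them, and is
$\OO(|s|^{-1/4})$ at $\lambda_\pm$. The matrix $Me^{G/\hbar}$ has the same jump
and satisfies \eqref{Xinf}. Moreover,
\begin{equation}\label{orth}
M^TJM=-\II ,
\end{equation}
and consequently $\Lambda:=M^{-1}M'=-M^TJM'$ is antisymmetric.
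\end{lemma}

\begin{proof}
On $(\lambda_-,\lambda_+)$ the sign reversal cancels the jump of $r(u_2)$. On a
cut, $u_j$ and $u_k$ are exchanged, which together with the sign reversal gives
$\{\Scut\}$. The same exchange occurs in $G$. The bound at $\lambda_\pm$ holds
because $x'(u_j)$ and $x'(u_k)$ vanish like $|s|^{1/2}$.

At infinity, each entry of $i\,\mathbf p(u)e^{(g-\vartheta)/\hbar}/r(u)$ is the
corresponding entry of $\frac i{\sqrt3}(z,1,z^{-1})^T$ times a convergent series
$1+\OO(z^{-1})$. The latter vectors are the columns of $f$, so \eqref{Xinf}
holds. Finally, \eqref{orth} follows from
\begin{equation}\label{bezout}
\mathbf p(u)^TJ\,\mathbf p(v)=u^2+uv+v^2-3a^2=\frac{x(u)-x(v)}{u-v},
\end{equation}
which vanishes at two distinct roots and equals $r(u)^2$ when $v=u$.
\end{proof}

We now state the two classical tools; see \cite[\S7]{DKMVZ} and \cite{FIKN}.

\medskip\noindent
\textit{The Airy model.} In the $Z$-plane, take the negative axis as the cut.
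Take a lip in a closed subsector of each of $\frac\pi3<\pm\arg Z<\pi$, and a
tail in a closed subsector of $|\arg Z|<\frac\pi3$. There is a $2\times2$ matrix
$\mathbf A(Z)$ of determinant $1$, bounded near $0$, with jumps
$\Scut,\Slip,\Stail$ on these curves, such that, uniformly as $Z\to\infty$,
\[
\mathbf K(Z):=N^{-1}Z^{\sigma_3/4}\mathbf A(Z)e^{\frac23Z^{3/2}\sigma_3}
\sim\sum_{n\ge0}K_n\big(\tfrac23Z^{3/2}\big)^{-n},\qquad
N=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.
\]
Here, with $\mathsf a_n=\frac{\Gamma(3n+1/2)}{54^n\,n!\,\Gamma(n+1/2)}$ and
$\mathsf b_n=\frac{1+6n}{1-6n}\mathsf a_n$,
\begin{equation}\label{Kn}
K_n=\frac12\begin{pmatrix}
(-1)^n(\mathsf a_n+\mathsf b_n)&i(\mathsf a_n-\mathsf b_n)\\
(-1)^{n+1}i(\mathsf a_n-\mathsf b_n)&\mathsf a_n+\mathsf b_n\end{pmatrix};
\qquad K_0=\II,\quad
K_1=\frac1{72}\begin{pmatrix}1&6i\\6i&-1\end{pmatrix}.
\end{equation}

\medskip\noindent
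\textit{The small-norm theorem.} Let $\Sigma$ be a finite union of arcs and rays
meeting transversally. Let $v$ be a jump matrix of determinant $1$, analytic
near each of them, with cyclic product $\II$ at each intersection. Let
$\mathcal C$ be the Cauchy transform of $\Sigma$; its boundary value
$\mathcal C_-$ is bounded on $L^2(\Sigma)$. If $v-\II\in L^2$ and
$\|\mathcal C_-\|\,\|v-\II\|_\infty<1$, then
$\rho=\II+\mathcal C_-(\rho(v-\II))$ is solved by its Neumann series, and
$R=\II+\mathcal C(\rho(v-\II))$ is locally bounded and satisfies $R_+=R_-v$.

\medskip
By Lemma \ref{lem:sign}(a), $Z=(\frac32\xi)^{2/3}$ is a conformal coordinate in
a small disc $|s|\le\epsilon$ around $\lambda_\pm$, asymptotic to a positive
multiple of $-s$. It sends the lips close to $|\arg Z|=\frac{11\pi}{14}$ and the
tail close to $\arg Z=-\frac{2\pi}7$, so the Airy model applies to their images.
The matrix $Z^{-\sigma_3/4}N$ has the jump $\Scut$. Therefore
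\begin{equation}\label{E}
E=M\{N^{-1}Z^{\sigma_3/4}\}
\end{equation}
has no jump. It is $\OO(|s|^{-1/2})$ with constant nonzero determinant, so it is
analytic and invertible in the disc. We seek $X$ in the form
\begin{equation}\label{ansatz}
X=\begin{cases}
R\,Me^{G/\hbar}&\text{outside the discs},\\
R\,M\{\mathbf K(\hbar^{-2/3}Z)\}e^{G/\hbar}&\text{inside the discs}.
\end{cases}
\end{equation}

To describe $R$, introduce in each disc the formal series
\[
\hat v=M\Big\{\sum_{n\ge0}K_n(\hbar/\xi)^n\Big\}M^{-1}
=\II+\sum_{n\ge1}\hbar^nv_n .
\]
Across the cut $\xi$ changes sign, and $\Scut K_n\Scut^{-1}=(-1)^nK_n$ by
\eqref{Kn}. So each $v_n$ is meromorphic in the disc, with its only pole at
$\lambda_\pm$. There is a unique formal series
$\hat R=\II+\sum_{n\ge1}\hbar^nR_n$, with $R_n$ analytic off the two circles and
vanishing at infinity, such that
\begin{equation}\label{formal}
\hat R_{\rm out}=\hat R_{\rm in}\,\hat v\qquad\text{on the circles}.
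\end{equation}
Indeed, \eqref{formal} says that $R_{n,\rm out}$ is the sum of the principal
parts at $\lambda_\pm$ of $\sum_{p=1}^nR_{n-p,\rm in}\,v_p$, and it then
determines $R_{n,\rm in}$.

\begin{prop}\label{prop:R}
For small $\hbar$, Problem \ref{rhpX} has a solution of the form \eqref{ansatz},
with $R\sim\II+\sum_{n\geq1}R^{(n)}\lambda^{-n}$ at infinity. Each $R^{(n)}$ has
an asymptotic expansion as $\hbar\to0$, given by the coefficient of
$\lambda^{-n}$ in $\hat R_{\rm out}$.
\end{prop}

\begin{proof}
In a disc, the factor multiplying $R$ in \eqref{ansatz} equals
\[
E\,\{\hbar^{-\sigma_3/6}\mathbf A(\hbar^{-2/3}Z)\}\cdot
\{e^{\xi\sigma_3/\hbar}\}e^{G/\hbar}.
\]
The matrix after the dot is analytic, and is scalar on the coordinates $(j,k)$.
So this factor is bounded and has exactly the jumps of $X$. Outside the discs,
$Me^{G/\hbar}$ has the correct jump on the cuts. It remains to find $R$ with the
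jumps
\[
v=\begin{cases}
M\{\mathbf K(\hbar^{-2/3}Z)\}M^{-1}&\text{on the circles, oriented clockwise},\\
\II-e^{2\xi/\hbar}ME_{kj}M^{-1}&\text{on the lips, outside the discs},\\
\II+e^{-2\xi/\hbar}ME_{jk}M^{-1}&\text{on the tails, outside the discs}.
\end{cases}
\]
The cyclic conditions hold by construction. On the circles, $v\sim\hat v$. On
the rays, $v-\II=\OO(e^{-C|s|^{7/3}/\hbar})$ by Lemma \ref{lem:sign}(b). Thus
the small-norm theorem applies.

The jumps on the rays are analytic and decay exponentially in narrow sectors.
Hence $R$ has a full expansion at infinity, with
$R^{(n)}=-\frac1{2\pi i}\int\rho\,(v-\II)\lambda^{n-1}d\lambda$. Insert the
Neumann series for $\rho$. The rays contribute $\OO(e^{-C/\hbar})$ for some
$C>0$, and on the circles we may replace $v$ by $\hat v$ to any order. What
results is the Neumann series solving \eqref{formal}. Finally,
$f^{-1}Rf=\II+\OO(\lambda^{-1/3})$, so $X$ inherits \eqref{Xinf} from
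$Me^{G/\hbar}$.
\end{proof}

With Lemma \ref{lem:deform}, this proves the solvability of Problem \ref{rhp}.

\subsection{Proof of Theorems \ref{thm1} \& \ref{thm2}.}
In what follows, $\dd$ is taken at fixed $\lambda$. By Proposition
\ref{prop:g},
\begin{equation}\label{dg}
\dd\big(g(u_n)\big)=\big(\dd g|_u-y\,\dd x|_u\big)\big|_{u=u_n},
\end{equation}
which is a polynomial in $u_n$. Hence
\[
Q:=M\,\dd G\,M^{-1}
\]
has no jumps and is $\OO(|s|^{-1/2})$ at $\lambda_\pm$. Having polynomial
growth, $Q$ is a polynomial in $\lambda$.

\medskip\noindent
\textit{Step 1. The full expansion.} By Lemma \ref{lem:deform}, we may evaluate
\eqref{tau} with $\mathfrak G$ replaced by $RMe^{(G-\hat\Theta)/\hbar}$ and
$\Theta$ by $\hat\Theta/\hbar$. This gives
\[
\dd\log\tau=-\frac1\hbar\Res_{\lambda=\infty}\tr\Big(
\frac1\hbar(G-\hat\Theta)'\,\dd\hat\Theta+\Lambda\,\dd\hat\Theta
+R^{-1}R'\,M\,\dd\hat\Theta\,M^{-1}\Big).
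\]
In the first term, \eqref{Fn} gives $(g-\vartheta)'=\frac13\sum F_nz^{-n-3}$,
while $\dd\vartheta=z^5\dd\eta+z^2\dd\mu+z\,\dd\nu$, and the trace sums over the
three cube roots $z$ of $\lambda$. The second term is zero, because $\Lambda$ is
antisymmetric. In the third, replacing $\dd\hat\Theta$ by $\dd G$ makes an error
$\OO(\lambda^{-2}\lambda^{2/3}\lambda^{-1/3})$, which has no residue. Thus
\begin{equation}\label{master}
\dd\log\tau=\frac{\Omega_0}{\hbar^2}
-\frac1\hbar\Res_{\lambda=\infty}\tr\big(R^{-1}R'Q\big),\qquad
\Omega_0:=F_5\,\dd\eta+F_2\,\dd\mu+F_1\,\dd\nu .
\end{equation}
The residue is a polynomial in finitely many $R^{(n)}$. By Proposition
\ref{prop:R}, it has an asymptotic expansion in $\hbar$, obtained by replacing
$R$ with $\hat R_{\rm out}$.

The coefficients of this expansion come from the recursion \eqref{formal}, so
they are analytic on $D$. They are also real. Indeed, on
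$(\lambda_-,\lambda_+)$ both $\xi$ and $\dd G$ are real, and $M$ is a real
matrix times $\diag(i,1,i)$. As $K_n$ has real diagonal and imaginary
off-diagonal entries, $v_n$ and $Q$ are real there.

\medskip\noindent
\textit{Step 2. Parity.} For a formal matrix series $B$, put
$B^\dagger(\hbar)=JB(-\hbar)^TJ$. This operation reverses products. By
\eqref{orth},
\[
(MBM^{-1})^\dagger=MB(-\hbar)^TM^{-1},
\]
and in particular $Q^\dagger=Q$. By \eqref{Kn}, $(-1)^nK_n^T$ is the adjugate of
$K_n$, and $\det\mathbf K=1$. Hence $\hat v^\dagger=\hat v^{-1}$. It follows from
\eqref{formal} that $\hat R\hat R^\dagger$ has no jump on the circles. Applying
Liouville's theorem to each coefficient, we find $\hat R^\dagger=\hat R^{-1}$.
So $W(\hbar)=\tr(\hat R^{-1}\hat R'Q)$ satisfies
\[
W(-\hbar)=\tr\big((\hat R^{-1}\hat R'Q)^\dagger\big)
=\tr\big(Q\,(\hat R^{-1})'\hat R\big)=-W(\hbar).
\]
By \eqref{master}, $\hbar^2\dd\log\tau\sim\sum_{n\ge0}\hbar^{2n}\Omega_n$, with
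real analytic $1$-forms $\Omega_n$ on $D$.

Every compact subset of $D$ lies in a box in the coordinates of Lemma
\ref{lem:D}. For small $\hbar$, the form $\dd\log\tau$ is defined and closed on
this box. So its integral over any loop in the box vanishes, and the same is
then true of each $\Omega_n$. Thus $\Omega_n=\dd\log\tau_n$ with $\tau_n>0$,
which proves Theorem \ref{thm2}.

\medskip\noindent
\textit{Step 3. $\Omega_0=\dd\varpi_0$.} Work in the variables
$(\varsigma,c,\eta)$, and first keep $\eta$ fixed. The polynomial \eqref{dg}
equals $z\,\dd\nu+z^2\dd\mu+\OO(z^{-1})$ by \eqref{Fn}, so it is
$u\,\dd\nu+(u^2-\varsigma)\dd\mu$. Compare the coefficients of $z^{-1}$ and
$z^{-2}$, using \eqref{binom} and $u^{-1}=z^{-1}+\OO(z^{-3})$:
\[
\dd F_1=-\tfrac12\varsigma\,\dd\nu+\tfrac23c\,\dd\mu,\qquad
\dd F_2=\tfrac23c\,\dd\nu-\tfrac12\varsigma^2\dd\mu .
\]
Here $\dd\nu=-\frac32\varsigma m\,\dd\varsigma-\frac43c\,\dd c$ and
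$\dd\mu=c\,\dd\varsigma+m\,\dd c$. Integrating from $\varsigma=c=0$,
\[
F_1=\tfrac3{16}\varsigma^4-\tfrac5{12}\eta\varsigma^3+\tfrac13c^2(\varsigma+m),
\qquad
F_2=-\tfrac12\varsigma^2mc-\tfrac8{27}c^3 .
\]
Consequently, still at fixed $\eta$,
\begin{align*}
F_1\dd\nu+F_2\dd\mu
={}&-\Big[\tfrac9{32}\varsigma^6-\tfrac{35}{32}\eta\varsigma^5
+\tfrac{25}{24}\eta^2\varsigma^4
+c^2\big(\tfrac32\varsigma^3-\tfrac{10}3\eta\varsigma^2
+\tfrac{25}{18}\eta^2\varsigma\big)+\tfrac8{27}c^4\Big]\dd\varsigma\\
&-\Big[\tfrac1{36}c\varsigma^2(50\eta^2-80\eta\varsigma+27\varsigma^2)
-\tfrac4{81}c^3(25\eta-24\varsigma)\Big]\dd c .
\end{align*}
Since $\mu^2/(5\eta-3\varsigma)^2=c^2/9$, the function $\varpi_0$ is a
polynomial in $(\varsigma,c,\eta)$, and the right side is its differential at
fixed $\eta$.

Now let $\eta$ vary. We have shown that $\Omega_0-\dd\varpi_0=h\,\dd\eta$ for a
polynomial $h(\varsigma,c,\eta)$. This form is closed on $D$, so $h$ depends
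only on $\eta$. Both $\Omega_0$ and $\dd\varpi_0$ vanish at $\varsigma=c=0$.
Hence $h=0$.

\medskip\noindent
\textit{Step 4. $\Omega_1=-\frac1{24}\dd\log\chi$.} Outside the discs, $R_1$ is
the sum of the principal parts of $v_1$. Integration by parts and the residue
theorem turn \eqref{master} into
\[
\Omega_1=-\Res_{\lambda=\infty}\tr(R_1'Q)
=-\sum_\pm\Res_{\lambda=\lambda_\pm}\tr(v_1Q').
\]
We have $M^{-1}Q'M=\dd G'+[\Lambda,\dd G]$. As $\Lambda$ is antisymmetric, the
$(j,k)$ and $(k,j)$ entries of the commutator both equal $2\Lambda_{jk}\dd\xi$.
With the value of $K_1$ from \eqref{Kn}, we find
$\tr(v_1Q')=(12i\Lambda_{jk}\dd\xi-\dd\xi')/(36\xi)$. Dropping the total
derivative $(\dd\log\xi)'$,
\begin{equation}\label{Omega1}
\Omega_1=\frac1{36}\sum_\pm\Res_{\lambda=\lambda_\pm}
\Big(\frac{\xi'}{\xi}-12i\Lambda_{jk}\Big)\dd\log\xi .
\end{equation}

Let $\delta=\lambda-\lambda_\pm=\pm s$. We need two terms of $\Lambda_{jk}$.
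Differentiate \eqref{bezout} in $v$ and set $(u,v)=(u_j,u_k)$, which gives
$\mathbf p(u_j)^TJ\mathbf p'(u_k)=x'(u_k)/(u_k-u_j)$. Since $u_k'=1/x'(u_k)$, it
follows from $\Lambda=-M^TJM'$ and \eqref{diff} that
\[
\Lambda_{jk}^{-2}=(u_j-u_k)^2x'(u_j)x'(u_k)=-(u_j-u_k)^4x'(u_l)
=-27(w^2-4a^2)^2(w^2-a^2).
\]
By \eqref{sw}, $w=2a+s/(9a^2)+\OO(s^2)$ and
\[
(4i\delta\Lambda_{jk})^2=\frac{16(w+a)^3}{27(w+2a)^2(w-a)}
=1-\frac{s}{18a^3}+\OO(s^2).
\]
To fix the sign of the square root, note that by \eqref{E} the $(j,k)$ block of
$\Lambda$ is $-\frac1{4\delta}N^{-1}\sigma_3N+\OO(|\delta|^{-1/2})$. The upper
right entry of $N^{-1}\sigma_3N$ is $i$, so $4i\delta\Lambda_{jk}\to1$. Hence
\[
12i\Lambda_{jk}=\frac3\delta\mp\frac1{12a^3}+\OO(\delta).
\]

Write $\xi=\kappa_\pm(-s)^{3/2}(1+b\delta+\OO(\delta^2))$. Up to $\OO(\delta)$,
the two factors in \eqref{Omega1} are
\[
-\frac3{2\delta}+b\pm\frac1{12a^3}\qquad\text{and}\qquad
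-\frac{3\,\dd\lambda_\pm}{2\delta}+\dd\log\kappa_\pm-b\,\dd\lambda_\pm .
\]
In the residue of their product $b$ cancels, leaving
$-\frac32\big(\dd\log\kappa_\pm\pm\dd\lambda_\pm/(12a^3)\big)$. Since
$\lambda_+-\lambda_-=4a^3$,
\[
\Omega_1=-\tfrac1{24}\,\dd\log(a\kappa_+\kappa_-).
\]
By Lemmas \ref{lem:D} and \ref{lem:sign}(a),
$a\kappa_+\kappa_-=\frac{64}{27}a^2A_+A_-=\frac8{243}\chi$, as required.

\medskip
We have shown that
$\dd\log\tau=\hbar^{-2}\dd\varpi_0-\frac1{24}\dd\log\chi+\OO(\hbar^2)$,
uniformly on boxes in $D$. Integrating from a fixed base point and
exponentiating proves Theorem \ref{thm1}.\qed

\section{Concluding Remarks.}
The region $D$ enters the analysis only through the positivity of $a$, $A_+$ and
$A_-$. We close with two comments on its boundary.
\begin{enumerate}
\item The proof of Lemma \ref{lem:sign}(b) needs only $a>0$ and $A_\pm\ge0$. The
same straight rays therefore remain admissible on the part of the critical
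surface where $a>0$.
\item What fails on the boundary is part (a) of that lemma: some $\kappa_\pm$
vanishes, and the Airy model no longer applies. The Painlev\'e I double-scaling
limits of \cite[Theorems 1.3 and 1.4]{Hay25} concern this regime. They require
other local models, and we have not reproved them here.
\end{enumerate}

\end{document}
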